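\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title{Optimal cost of controllability for a linear fluid-structure interaction system}
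\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We study the Stokes system coupled with a structure located on a part of the boundary and modeled by a heat equation or by a structurally damped plate equation. For the heat equation in a two-dimensional periodic channel, Buffe and Takahashi proved the null-controllability with a cost $\exp(C/T^\gamma)$ for every $\gamma>1$. We reach the exponent $\gamma=1$ and show that it is optimal. Our result holds for both structures, in any smooth bounded domain of dimension $d\geq2$, with $d-1$ scalar controls acting in the fluid on an arbitrary space-time set of positive measure. In the channel, neither the number of controls nor the hypotheses on the structure can be improved. In particular, the small-time null-controllability fails for the undamped wave and plate equations. The proof combines a Carleman estimate that uses no boundary condition with a local energy estimate.
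\end{abstract}

\section{Introduction}
Models of blood flow couple a viscous incompressible fluid with an elastic wall (see \cite{QTV}). This article deals with a linear version of such a model, set in a fixed domain. We ask whether a force acting on a small part of the fluid can bring the fluid and the wall to rest in time $T$, and how large this force has to be as $T\to0$.

Let $d\geq2$ and $\mathcal I:=\R/(2\pi\mathbb Z)$. The fluid fills a bounded connected open set $\Omega$ of class $C^\infty$ in $\R^d$ or in $\mathcal I^{d-1}\times\R$, with unit exterior normal $n$. The structure occupies a nonempty open subset $\Gamma_1$ of $\partial\Omega$ with smooth (possibly empty) boundary, and $\Gamma_0:=\partial\Omega\setminus\overline{\Gamma_1}$ is rigid. The basic example is the \emph{channel}
\begin{equation}\label{channel}
\Omega=\mathcal I^{d-1}\times(0,1),\qquad \Gamma_0=\{x_d=0\},\qquad\Gamma_1=\{x_d=1\}.
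\end{equation}
Given constants $\delta,\alpha_1,\alpha_2\geq0$ and a measurable set $E\subset(0,T)\times\Omega$, we consider the system
\begin{equation}\label{sys}
\left\{\begin{array}{rl}
\partial_tu-\Delta u+\nabla p=1_Ef,\quad \div u=0&\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\Gamma_0,\\
u=\eta n,\quad\partial_t\ell=\eta&\text{on }(0,T)\times\Gamma_1,\\
\partial_t\eta-\delta\Delta_\Gamma\eta+\alpha_1\Delta_\Gamma^2\ell-\alpha_2\Delta_\Gamma\ell=-\mathbb T(u,p)n\cdot n&\text{on }(0,T)\times\Gamma_1.
\end{array}\right.
\end{equation}
Here $\mathbb T(u,p)=2D(u)-pI$, $D(u)$ is the symmetric part of $\nabla u$, $\Delta_\Gamma$ is the Laplace--Beltrami operator and $f$ is the control. The structure is clamped along $\partial\Gamma_1$ when this set is not empty. If $\alpha_1=\alpha_2=0$, the displacement $\ell$ plays no role and the state is $z=[u,\eta]$. Otherwise the state is $z=[u,\eta,\ell]$, and we assume that $\Gamma_1$ lies in one connected component of $\partial\Omega$. In both cases $z(0)=z^0$ is given in the energy space $\cH$ defined in Section~\ref{S3}, with
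$$
\|z\|_\cH^2=\int_\Omega|u|^2\,dx+\int_{\Gamma_1}\left(|\eta|^2+\alpha_1|\Delta_\Gamma\ell|^2+\alpha_2|\nabla_\Gamma\ell|^2\right)d\Gamma.
$$
Two cases are singled out, the heat equation and the damped plate equation:
$$
\text{(H)}\quad\delta>0,\ \alpha_1=\alpha_2=0;\qquad\qquad\text{(P)}\quad\delta>0,\ \alpha_1>0,\ \alpha_2\geq0.
$$

The controllability results that we know for \eqref{sys} all concern the channel with $d=2$ and $E=(0,T)\times\omega$, where $\omega$ is open. In case (H) with $\delta=1$, Buffe and Takahashi \cite{BT22} obtained the null-controllability with two scalar controls and a cost $\exp(C/T^\gamma)$ for every $\gamma>1$. They presented this as a step towards the wave and plate equations. In \cite{BT23} they treated case (P), for a particular value of the damping, with controls in the fluid and on the beam and with a cost $\exp(C/T^2)$ (see \cite[Remark 1.3]{BDZ}). In \cite{BT25} they reduced the controls to a single scalar one in the fluid, by a Fourier decomposition specific to the channel. These two papers also contain local results for the nonlinear free-boundary problem. Badra, Dard\'e and Zongo \cite{BDZ} reached the cost $\exp(C/T)$ for any damping, in a model where the Stokes system is replaced by a heat equation and where both equations are controlled. For the Stokes system with no structure, the cost $\exp(C/T)$ is due to Chaves-Silva and Lebeau \cite{CL}. Measurable sets are treated in \cite{CSZ}, and $d-1$ scalar controls in \cite{CG} and, with the cost $\exp(C/T)$, in \cite{CFS}.

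Our controls will have no component along a unit vector $\ee\in\R^d$. We write $\Pi$ for the orthogonal projection onto $\ee^\perp$ and we assume that
\begin{equation}\label{G}
\text{there is }x_0\in\partial\Omega\text{ such that }\ee\cdot n(x_0)\neq0\text{ and either }x_0\in\Gamma_0\text{ or }n(x_0)\neq\pm\ee.
\end{equation}
If $\Omega\subset\R^d$, this holds for \emph{every} $\ee$, since $|\ee\cdot n|$ takes the values $0$ and $1$ on each connected component of $\partial\Omega$. In the channel it means that $\ee$ is not horizontal. Up to the sign of $\ell$, the adjoint of \eqref{sys} is \eqref{sys} with $f=0$. Our main result is the following observability inequality.

\begin{Theorem}\label{Tmain}
Assume {\rm(H)} or {\rm(P)}, assume \eqref{G} and let $\mu>0$. There exists $C_0>0$ such that for any $T\in(0,1]$, any measurable set $E\subset(0,T)\times\Omega$ with $|E|\geq\mu T$ and any $z^0\in\cH$, the solution of \eqref{sys} with $f=0$ satisfies
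\begin{equation}\label{obs}
\|z(T)\|_\cH\leq\exp\left(\frac{C_0}{T}\right)\iint_E|\Pi u|\,dt\,dx.
\end{equation}
Consequently, for any $z^0\in\cH$ there is a control $f\in L^\infty(E)^d$ with
$$
f\cdot\ee=0,\qquad\|f\|_{L^\infty(E)}\leq\exp\left(\frac{C_0}{T}\right)\|z^0\|_\cH,
$$
such that the solution of \eqref{sys} satisfies $z(T)=0$.
\end{Theorem}

Taking $E=(0,T)\times\omega$ and using the Cauchy--Schwarz inequality, we obtain the main theorem of \cite{BT22} with $\gamma=1$ and with one scalar control. Our second result shows that Theorem~\ref{Tmain} is sharp in three respects.

\begin{Theorem}\label{Topt}
Let $\omega$ be a nonempty open subset of $\Omega$. Let $K(T)\in(0,\infty]$ be the best constant in the inequality $\|z(T)\|_\cH\leq K(T)\|u\|_{L^2((0,T)\times\omega)}$ for the solutions of \eqref{sys} with $f=0$.
\begin{enumerate}
\item If $\omega$ is not dense in $\Omega$, there is $c>0$ such that $K(T)\geq\exp(c/T)$ for all small $T$.
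\item Assume \eqref{channel} and {\rm(H)} or {\rm(P)}. Let $F$ be a subspace of $\R^d$ and $T>0$. Then \eqref{sys} is null-controllable with controls in $L^2((0,T)\times\omega;F)$ if and only if $F^\perp$ contains no nonzero horizontal vector. In particular, $d-1$ scalar controls are needed.
\item Assume \eqref{channel} and $\dist(\omega,\Gamma_1)>0$. If neither {\rm(H)} nor {\rm(P)} holds, then $K(T)=\infty$ for all small $T$, so that \eqref{sys} is not null-controllable from $\omega$ in small time.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In the channel, the two theorems determine all the triples $(\delta,\alpha_1,\alpha_2)$ for which \eqref{sys} is null-controllable in arbitrarily small time from a set $\omega$ away from $\Gamma_1$. We do not study the excluded cases in large time, and we do not identify the best constant $C_0$. Domains with corners and the nonlinear problem are not considered either.
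\end{Remark}

\begin{Remark}
We use no spectral inequality and no microlocal analysis. The velocity solves $(\Delta-\partial_t)\Delta u=0$. By stacking about $N$ time derivatives of $u$, we replace $\partial_t$ by a matrix of norm $N^2$. A Carleman estimate, written on all the surfaces parallel to $\partial\Omega$, shows that a solution of the resulting system is either observable at the cost $e^{CN}$ or oscillates at a frequency much larger than $N$. A local energy estimate rules out the second possibility.

Several ingredients come from earlier works. The computation behind the Carleman estimate is classical \cite{FI}, and the separate treatment of its high-frequency boundary terms is central in \cite{CL,BT22}. The pressure is removed by applying the Laplacian, as in \cite{CG}. Logarithmic estimates up to the boundary without boundary conditions can be found in \cite{Phung,BCD}. We handle measurable sets by analyticity, following \cite{AEWZ,EMZ}.
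\end{Remark}

The paper is organized in the following way. Section~\ref{S2} reduces \eqref{obs} to an interpolation inequality, which we state in Section~\ref{S3} after the functional framework. Section~\ref{S4} contains the estimate without boundary conditions. We prove the interpolation inequality in Section~\ref{S5} and Theorem~\ref{Topt} in Section~\ref{S6}. The properties of the semigroup are established in the appendix.

\begin{Notation}
The letters $C,c$ stand for positive constants that may vary from line to line, and $X\lesssim Y$ means $X\leq CY$. They never depend on the solution, on the time or on the parameters $N,\tau$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|\cdot|_\Gamma$ for the norm of $L^2(\partial\Omega)$. Functions on $\Gamma_1$ are extended by zero to $\partial\Omega$. We set
$$
h(x):=\dist(x,\partial\Omega),\qquad\Omega_r:=\{x\in\Omega\ ;\ h(x)>r\},\qquad\Sigma_r:=\{x\in\Omega\ ;\ h(x)=r\}.
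$$
We fix $r_0\in(0,1/2)$ such that the normal coordinates are smooth in $\{h\leq4r_0\}$. The sets $\Omega_r$, $r\leq4r_0$, are then smooth and connected.
\end{Notation}

\section{From an interpolation inequality to the observability}\label{S2}
The result of this section is a variant of the iteration arguments of \cite{Miller10,PW}. We select the time intervals so that the final constant depends on $E$ only through $|E|/T$.

\begin{Theorem}\label{Tabs}
Let $(e^{tA})$ be a contraction semigroup on a Hilbert space $\cH$, and let $\mathcal C:\cH\to L^2(\Omega)^d$ be a bounded operator. Assume that for any $\mu>0$ there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{abs}
\|e^{TA}z^0\|_\cH\leq e^{C/T}\|z^0\|_\cH^{1-\theta}\left(\iint_E|\mathcal Ce^{tA}z^0|\,dt\,dx\right)^\theta
\end{equation}
for all $z^0\in\cH$, all $T\in(0,1]$ and all measurable $E\subset(0,T)\times\Omega$ with $|E|\geq\mu T$. Then the same statement holds with $\theta=1$.
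\end{Theorem}

\begin{proof}
Fix $\mu$, $T$ and $E$, and set $\tau_i:=\mu T/(4|\Omega|i^2)$ for $i\geq1$, so that $|\Omega|\sum_i\tau_i<\mu T/2$. Start from $t=T$ and $i=1$. As long as $t\geq\tau_i$, consider the interval $I=(t-\tau_i,t)$. If $|E\cap(I\times\Omega)|\geq\mu\tau_i/2$, select it, set $t_i:=t$ and increase $i$ by one. Otherwise reject it. In both cases continue from the left end of $I$.

This process never stops. Indeed, if it did, the rejected intervals would carry a part of $E$ of measure at most $\mu T/2$, and the rest of $(0,T)$ would have length at most $\sum_i\tau_i$. This would give $|E|<\mu T$. Since there are only finitely many rejections for each $i$, we obtain an infinite sequence with $0\leq t_{i+1}\leq t_i-\tau_i$.

Set $z(t)=e^{tA}z^0$ and let $O$ be the integral in \eqref{abs}. We apply \eqref{abs}, with $\mu/2$, on each selected interval. As $\|z(t)\|_\cH$ is nonincreasing, this yields
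$$
\|z(t_i)\|_\cH\leq e^{Ci^2/T}\|z(t_{i+1})\|_\cH^{1-\theta}O^\theta.
$$
By induction, for any $m\geq1$,
$$
\|z(T)\|_\cH\leq\exp\Big(\frac CT\sum_{i\geq1}i^2(1-\theta)^{i-1}\Big)\|z^0\|_\cH^{(1-\theta)^m}O^{1-(1-\theta)^m}.
$$
It remains to let $m\to\infty$.
\end{proof}

\section{Functional framework and interpolation inequality}\label{S3}
We first write \eqref{sys} as an evolution equation and collect some consequences of the analyticity in time. We then state the inequality to which Theorem~\ref{Tabs} will be applied.

\subsection{Functional framework}
Let $j=2$ if $\alpha_1>0$, $j=1$ if $\alpha_1=0<\alpha_2+\delta$, and $j=0$ otherwise. Denoting by $L^2_0(\Gamma_1)$ the functions with zero mean, we set $S:=H^j_0(\Gamma_1)\cap L^2_0(\Gamma_1)$ and
\begin{align*}
H&:=\left\{[u,\eta]\in L^2(\Omega)^d\times L^2_0(\Gamma_1)\ ;\ \div u=0,\ u\cdot n=\eta\text{ on }\partial\Omega\right\},\\
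V&:=\left\{[u,\eta]\in H^1(\Omega)^d\times S\ ;\ \div u=0,\ u=\eta n\text{ on }\partial\Omega\right\}.
\end{align*}
For $\xi\in L^2_0(\Gamma_1)$, let $\mathcal L\xi$ be the solution of the stationary homogeneous Stokes system with boundary value $\xi n$. It is classical that
\begin{equation}\label{lift}
\|\mathcal L\xi\|\lesssim|\xi|_\Gamma,\qquad\|\mathcal L\xi\|_{H^1(\Omega)}\lesssim\|\xi\|_{H^{1/2}(\partial\Omega)},
\end{equation}
the first bound being obtained by transposition. Writing $u=\mathcal L\eta+(u-\mathcal L\eta)$, we see that $V$ is dense in $H$. For $y=[u,\eta]$ and $\phi=[v,\xi]$ in $V$ and $\ell\in S$, we define
\begin{align*}
\fb(y,\phi)&:=2\int_\Omega D(u):D(v)\,dx+\delta\int_{\Gamma_1}\nabla_\Gamma\eta\cdot\nabla_\Gamma\xi\,d\Gamma,\\
\fa(\ell,\xi)&:=\int_{\Gamma_1}\left(\alpha_1\Delta_\Gamma\ell\,\Delta_\Gamma\xi+\alpha_2\nabla_\Gamma\ell\cdot\nabla_\Gamma\xi\right)d\Gamma.
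\end{align*}
If $\alpha_1+\alpha_2>0$, then $\fa$ is an equivalent scalar product on $S$ and we take $\cH:=H\times S$. Otherwise $\cH:=H$ and the component $\ell$ is omitted everywhere. By Korn's inequality, $\|y\|_H^2+\fb(y,y)+\fa(\eta,\eta)$ is equivalent to $\|y\|_V^2$.

We say that $z=[y,\ell]$ belongs to $\mathcal D(A)$ if $y\in V$ and if there is $g\in H$ such that $(g,\phi)_H=-\fb(y,\phi)-\fa(\ell,\xi)$ for all $\phi=[v,\xi]\in V$. We then set $Az:=[g,\eta]$. System \eqref{sys} is understood as $\partial_tz=Az+\mathcal P[1_Ef,0,0]$, where $\mathcal P$ is the orthogonal projection onto $\cH$. For $f=0$ it reads
\begin{equation}\label{weak}
(\partial_ty,\phi)_H+\fb(y,\phi)+\fa(\ell,\xi)=0\quad(\phi=[v,\xi]\in V),\qquad\partial_t\ell=\eta.
\end{equation}

\begin{Proposition}\label{Psg}
The operator $A$ generates a contraction semigroup on $\cH$, and $A^*=JAJ$ with $J[y,\ell]:=[y,-\ell]$. In cases {\rm(H)} and {\rm(P)}, this semigroup is analytic.
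\end{Proposition}

The proof is given in Appendix~\ref{App}. Until the end of Section~\ref{S5}, we assume (H) or (P) and we consider a real solution $z(t)=e^{tA}z^0$. There is $\vartheta\in(0,\pi/4)$ such that the semigroup is holomorphic and bounded for $|\arg t|<2\vartheta$, $0<|t|<4$. We set
$$
\mathbb S:=\{t\in\mathbb C\ ;\ |\arg t|<\vartheta,\ 0<|t|<3\},\qquad\kappa:=\tfrac12\sin\vartheta.
$$
Since $\fb(y,y)=-(Az,z)_\cH$ and $\fa(\eta,\eta)\leq\|Az\|_\cH^2$, we have $\|y\|_V\lesssim\|z\|_\cH+\|Az\|_\cH$. Cauchy's formula thus gives
\begin{equation}\label{cauchy}
\|\partial_t^my(t)\|_V\leq C^{m+1}m!\,|t|^{-m-1}\|z^0\|_\cH\qquad(t\in\mathbb S,\ m\geq0).
\end{equation}
Taking $\xi=0$ in \eqref{weak}, we find a pressure $p$ such that $\partial_tu-\Delta u+\nabla p=0$. This pressure is harmonic, so that $\|h\nabla p\|\lesssim\inf_{c\in\mathbb C}\|p-c\|$. By the Ne\v cas inequality, the last quantity is bounded by $C(\|\nabla u\|+\|\partial_tu\|)$. Therefore
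\begin{equation}\label{bilap}
\Delta^2u=\Delta\partial_tu\quad\text{in }\Omega,\qquad\|h\Delta u\|\lesssim\|\nabla u\|+\|\partial_tu\|.
\end{equation}
The same relations hold for all the time derivatives of $u$, which are therefore smooth in $\Omega$. Finally,
\begin{equation}\label{state}
\|z(t)\|_\cH\lesssim\|u(t)\|_{H^1(\Omega)}+\|\partial_tu(t)\|_{H^1(\Omega)}.
\end{equation}
Indeed, $|\eta|_\Gamma$ and $|\partial_t\eta|_\Gamma$ are bounded by the trace theorem. In case (P), we bound $\ell$ by taking $\phi=[\mathcal L\ell,\ell]$ in \eqref{weak} and using $|\int\nabla_\Gamma\eta\cdot\nabla_\Gamma\ell|\leq|\eta|_\Gamma|\Delta_\Gamma\ell|_\Gamma$.

\subsection{Interpolation inequality}
\begin{Theorem}\label{Tint}
Assume {\rm(H)} or {\rm(P)}, assume \eqref{G} and let $\mu>0$. There exist $C>0$ and $\theta\in(0,1)$ such that for any $T\in(0,1]$, any measurable $E\subset(0,T)\times\Omega$ with $|E|\geq\mu T$ and any $z^0\in\cH$,
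$$
\|z(T)\|_\cH\leq e^{C/T}\|z^0\|_\cH^{1-\theta}\|\Pi u\|_{L^1(E)}^\theta.
$$
\end{Theorem}

This result and Theorem~\ref{Tabs} give \eqref{obs}. Since $e^{tA^*}=Je^{tA}J$, the second part of Theorem~\ref{Tmain} follows from \eqref{obs}, applied to the set $\{(T-t,x)\ ;\ (t,x)\in E\}$, by the usual duality argument based on the Hahn--Banach theorem.

\section{A global estimate without boundary conditions}\label{S4}
This section is independent of the fluid-structure system. Given $N\geq1$, we say that a real square matrix $Q$ is \emph{$N$-admissible} if, for every vector $X$,
\begin{equation}\label{adm}
|QX|\leq N^2|X|,\qquad|QX|^2-|Q^*X|^2\geq-N^3|X|^2.
\end{equation}
We fix $\psi\in C^\infty(\overline\Omega)$ and set $\rho:=e^{N\psi}$. All the constants below depend only on $\Omega$ and $\psi$. In particular, they do not depend on the size of $Q$.

\begin{Theorem}\label{Tcore}
There exist $K,C>0$ such that for any $N\geq1$, any $\tau\geq KN$, any $N$-admissible $Q\in\R^{m\times m}$ and any $U\in H^1(\Omega)^m\cap C^\infty(\Omega)^m$,
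\begin{equation}\label{core}
\tau\|\rho U\|\leq C\|\rho\nabla U\|+e^{C\tau}\left(\|U\|_{H^3(\Omega_{r_0})}+\|h(\Delta-Q)\Delta U\|\right).
\end{equation}
\end{Theorem}

We first show an estimate on each surface $\Sigma_r$. Integrating it in $r$ will give \eqref{core} with no loss of a power of $\tau$.

\subsection{Choice of the weight and an estimate on the parallel surfaces}
We set $\varphi:=e^{\lambda h}-1$ and we denote by $\varphi_r$ its value on $\Sigma_r$. In $\{h\leq3r_0\}$ we have $|\nabla h|=1$ and $\nabla^2\varphi=e^{\lambda h}(\lambda^2\nabla h\otimes\nabla h+\lambda\nabla^2h)$. We can thus fix $\lambda\geq1$ so large that, in this set,
\begin{equation}\label{convex}
2\nabla^2\varphi+(\Delta\varphi)I\geq I,\qquad2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-|\nabla\varphi|^2\Delta\varphi\geq1.
\end{equation}

\begin{Lemma}\label{Lslice}
There exist $K,C>0$ such that for any $N\geq1$, $\tau\geq KN$, $r\in(0,r_0]$, any $N$-admissible $Q\in\R^{m\times m}$ and any $F\in C^\infty(\Omega)^m$,
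\begin{equation}\label{slice}
\tau^3\int_{\Sigma_r}|\rho F|^2\leq C\tau\int_{\Sigma_r}|\rho\nabla F|^2+C\int_{\Omega_r}e^{2\tau(\varphi-\varphi_r)}|\rho(\Delta-Q)F|^2+e^{C\tau}\|F\|^2_{H^1(\Omega_{r_0})}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\chi$ be a smooth function equal to $1$ for $h\leq2r_0$ and to $0$ for $h\geq3r_0$. Set $\Phi:=\tau(\varphi-\varphi_r)+N\psi$, $w:=e^\Phi\chi F$ and $Q_\pm:=(Q\pm Q^*)/2$. Then
$$
g:=e^\Phi(\Delta-Q)(\chi F)=\mathcal Sw+\mathcal Aw+(\Delta\Phi)w,
$$
where
$$
\mathcal S:=\Delta+|\nabla\Phi|^2-Q_+,\qquad\mathcal A:=-2\nabla\Phi\cdot\nabla-2\Delta\Phi-Q_-.
$$
Let $\nu=-\nabla h$ be the exterior normal to $\Omega_r$. Integrating by parts, we obtain $\int_{\Omega_r}\mathcal Sw\cdot\mathcal Aw=\mathcal J+\mathcal B$ with
\begin{multline*}
\mathcal J=\int_{\Omega_r}\Big(2\nabla^2\Phi(\nabla w,\nabla w)+\Delta\Phi|\nabla w|^2+\big(2\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-|\nabla\Phi|^2\Delta\Phi\big)|w|^2\\
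+2w\cdot(\nabla\Delta\Phi\cdot\nabla)w+\Delta\Phi\,Q_+w\cdot w+Q_+w\cdot Q_-w\Big)
\end{multline*}
and
\begin{multline*}
\mathcal B=\int_{\Sigma_r}\Big(-2\partial_\nu w\cdot(\nabla\Phi\cdot\nabla)w+\partial_\nu\Phi|\nabla w|^2-|\nabla\Phi|^2\partial_\nu\Phi|w|^2\\
-2\Delta\Phi\,w\cdot\partial_\nu w+\partial_\nu\Phi\,Q_+w\cdot w-\partial_\nu w\cdot Q_-w\Big).
\end{multline*}
By \eqref{adm}, $4Q_+w\cdot Q_-w=|Qw|^2-|Q^*w|^2\geq-N^3|w|^2$. The second line of $\mathcal J$ is therefore bounded from below by $-C\int(\tau|w||\nabla w|+\tau N^2|w|^2)$. For $K$ large, \eqref{convex} yields
$$
\mathcal J\geq c\int_{\Omega_r}\left(\tau|\nabla w|^2+\tau^3|w|^2\right).
$$

Let $\nabla'$ be the tangential gradient on $\Sigma_r$. On this surface, $-\partial_\nu\Phi=\tau\lambda e^{\lambda r}+O(N)$ and $\nabla'\Phi=O(N)$. The integrand of $\mathcal B$ is thus equal to
$$
|\partial_\nu\Phi|\left(|\partial_\nu w|^2-|\nabla'w|^2+|\nabla\Phi|^2|w|^2\right)+O\left(N|\partial_\nu w||\nabla'w|+(\tau+N^2)|w||\partial_\nu w|+\tau N^2|w|^2\right).
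$$
For $K$ large we get $\mathcal B\geq\int_{\Sigma_r}(c\tau^3|w|^2-C\tau|\nabla'w|^2)$. On the other hand, $\mathcal J+\mathcal B\leq\int_{\Omega_r}(|g|^2+C\tau^2|w|^2)$, and the last term is absorbed by $\mathcal J$. Hence
$$
\tau^3\int_{\Sigma_r}|w|^2\lesssim\tau\int_{\Sigma_r}|\nabla'w|^2+\int_{\Omega_r}|g|^2.
$$
On $\Sigma_r$ we have $w=\rho F$ and $|\nabla'w|\lesssim|\rho\nabla F|+N|\rho F|$, and the term with $N$ is absorbed by the left-hand side. Since $[\Delta,\chi]F$ is supported in $\Omega_{r_0}$, this proves \eqref{slice}.
\end{proof}

\subsection{Proof of Theorem~\ref{Tcore}}
We set $W:=\Delta U$ and $G:=(\Delta-Q)W$. The letter $\cE$ denotes any quantity of the form $e^{C\tau}(\|U\|_{H^3(\Omega_{r_0})}+\|hG\|)$. We take $K\geq4/r_0$ and we use the cut-off function
$$
\zeta:=\min\left(1,(\tau h-1)_+\right),
$$
which vanishes for $h\leq1/\tau$ and equals $1$ for $h\geq2/\tau$. Let $\chi$ be a Lipschitz function with $0\leq\chi\leq e^{C\tau}\zeta$. Multiplying the equation for $W$ by $\chi^2W$ and using $\|\chi G\|\leq\cE$, we obtain
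\begin{equation}\label{cacc}
\|\chi\nabla W\|\lesssim\big\||\nabla\chi|W\big\|+N\|\chi W\|+\cE.
\end{equation}

\emph{Step 1: a first bound on $W$.} With $\chi=\zeta^2\rho$, \eqref{cacc} gives $\|\zeta^2\rho\nabla W\|\lesssim\tau\|\zeta\rho W\|+\cE$. Therefore
$$
\|\zeta\rho W\|^2=-\int_\Omega\nabla(\zeta^2\rho^2W):\nabla U\lesssim\left(\tau\|\zeta\rho W\|+\cE\right)\|\rho\nabla U\|,
$$
and so
\begin{equation}\label{W1}
\|\zeta\rho W\|\lesssim\tau\|\rho\nabla U\|+\cE.
\end{equation}

\emph{Step 2: exponential decay of $W$.} Let $M\geq1$. We apply \eqref{slice} to $W$ with $M\tau$ in place of $\tau$. For $r\in[1/\tau,r_0]$ this gives
$$
M^2\tau^2\int_{\Sigma_r}|\rho W|^2\leq C\int_{\Sigma_r}|\rho\nabla W|^2+\cE^2,
$$
where only the constant in $\cE$ depends on $M$. We multiply by $\zeta^4e^{2\tau\varphi}$, which is constant on $\Sigma_r$, and we integrate in $r$. The contribution of $\Omega_{r_0}$ is bounded by $\cE^2$. With $\chi:=\zeta^2e^{\tau\varphi}\rho$, we find
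$$
M\tau\|\chi W\|\leq C\|\chi\nabla W\|+\cE.
$$
Since $\tau\varphi\lesssim1$ on the support of $\nabla\zeta$, we have $|\nabla\chi|\lesssim\tau\chi+\tau\zeta\rho$. By \eqref{cacc}, the right-hand side is thus at most $C\tau\|\chi W\|+C\tau\|\zeta\rho W\|+\cE$. We now fix $M$ large and use \eqref{W1}:
\begin{equation}\label{W2}
\|e^{\tau\varphi}\rho W\|_{L^2(\Omega_{2/\tau})}\lesssim\tau\|\rho\nabla U\|+\cE.
\end{equation}

\emph{Step 3: the bound on $U$.} We apply \eqref{slice} to $U$ with the matrix $0$, and we integrate over $r\in(2/\tau,r_0)$. Since $\int_0^{r_0}e^{-2\tau\varphi_r}dr\leq1/\tau$, we deduce from \eqref{W2} that
$$
\tau^3\|\rho U\|^2_{L^2(\Omega_{2/\tau})}\lesssim\tau\|\rho\nabla U\|^2+\tau^{-1}\|e^{\tau\varphi}\rho W\|^2_{L^2(\Omega_{2/\tau})}+\cE^2\lesssim\tau\|\rho\nabla U\|^2+\cE^2.
$$
Finally, $\rho$ varies by a bounded factor along the normal segments of length $4/\tau$. Integrating along them, we get
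$$
\|\rho U\|_{L^2(\{h<2/\tau\})}\lesssim\|\rho U\|_{L^2(\{2/\tau<h<4/\tau\})}+\tau^{-1}\|\rho\nabla U\|.
$$
The last two relations give \eqref{core}.\qed

\section{Proof of the interpolation inequality}\label{S5}
To use Theorem~\ref{Tcore}, we have to absorb the term $\|\rho\nabla U\|$. This is done by a weighted energy estimate, which we prove first. We then deduce two inequalities with an interior observation, and we pass to measurable sets by analyticity.

\subsection{Estimates on the gradient of the velocity}
\begin{Proposition}\label{Pgrad}
Let $\psi\in C^\infty(\overline\Omega)$ and $\varepsilon>0$. There exist $N_0,C>0$ such that for $N\geq N_0$ and $\rho=e^{N\psi}$, any solution satisfies, at any time $t>0$,
\begin{equation}\label{grad}
\|\rho\nabla u\|^2\leq\varepsilon\sum_{i=0}^2N^{-4i}\|\rho\nabla\partial_t^iu\|^2+C\sum_{i=0}^2N^{2-4i}\|\rho\,\partial_t^iu\|^2.
\end{equation}
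\end{Proposition}

\begin{proof}
For $x\in\Omega$, set $\omega_r:=\Omega\cap B(x,r/N)$ and
$$
X^2:=\sum_{i=0}^2N^{2-4i}\|\partial_t^iu\|^2_{L^2(\omega_M)},\qquad Z^2:=X^2+\sum_{i=0}^2N^{-4i}\|\nabla\partial_t^iu\|^2_{L^2(\omega_M)},
$$
where $M$ is a constant chosen below. We claim that, uniformly in $x$ and in $N\geq N_0$,
\begin{equation}\label{local}
\|\nabla u\|^2_{L^2(\omega_1)}\lesssim X^{1/4}Z^{7/4}.
\end{equation}
This implies \eqref{grad}: apply Young's inequality, multiply by $N^d\rho(x)^2$ and integrate over $x\in\Omega$, noting that $\rho$ is comparable to $\rho(x)$ on $\omega_M$.

To prove \eqref{local}, we dilate the space variable by $N$ and the time by $N^2$, and we keep the same notation. The powers of $N$ then disappear from $X$, $Z$ and \eqref{local}. Let $B_r$ be the ball of radius $r$ centered at $x$. For $N_0$ large, $\partial\Omega$ and $\partial\Gamma_1$ are almost flat in any ball of fixed radius. Hence, for a fixed $M$, there is a domain $\mathcal G$ with $\Omega\cap B_5\subset\mathcal G\subset\Omega\cap B_M$ which is either a ball or the part of a cylinder lying below an almost flat graph. In $\mathcal G$, the trace, Ne\v cas and Bogovski\u\i\ inequalities hold with uniform constants (see \cite[Chapters II and III]{Galdi}). In particular,
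\begin{equation}\label{traces}
\sum_{i=0}^2\|\partial_t^i\eta\|_{L^2(\partial\Omega\cap B_4)}\lesssim Z,\qquad\|\eta\|^2_{L^2(\partial\Omega\cap B_4)}\lesssim XZ.
\end{equation}

\emph{Step 1: the structure.} We show that
\begin{equation}\label{etaH1}
\|\nabla_\Gamma\eta\|_{L^2(\partial\Omega\cap B_2)}\lesssim Z.
\end{equation}
We may assume that $\Gamma_1$ meets $B_2$. Let $\xi\in S$ be supported in $B_4$. We extend $\xi n$ to a field supported in $B_5$ and we correct its divergence with the Bogovski\u\i\ operator of $\mathcal G$. This gives $v$, supported in $\overline{\mathcal G}$, such that $[v,\xi]\in V$ and $\|v\|_{H^1}\lesssim\|\xi\|_{H^1}$. In case (H), \eqref{weak} becomes
$$
N\int_{\Gamma_1}\left(\partial_t\eta\,\xi+\delta\nabla_\Gamma\eta\cdot\nabla_\Gamma\xi\right)=-\int_\Omega\left(\partial_tu\cdot v+2D(u):D(v)\right).
$$
In case (P), its time derivative becomes
$$
N\int_{\Gamma_1}\left(\partial_t^2\eta\,\xi-(\delta\partial_t\eta+N^{-2}\alpha_2\eta)\Delta_\Gamma\xi+\alpha_1\Delta_\Gamma\eta\,\Delta_\Gamma\xi\right)=-\int_\Omega\left(\partial_t^2u\cdot v+2D(\partial_tu):D(v)\right).
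$$
Recall that $j=1$ in case (H) and $j=2$ in case (P). In both cases, \eqref{traces} yields
\begin{equation}\label{dual}
\left|\langle\Delta_\Gamma^j\eta,\xi\rangle\right|\lesssim Z\|\xi\|_{H^j}.
\end{equation}

The set $\Gamma_1\cap B_4$ contains a geodesic ball of radius $1/2$. It thus supports a smooth function $\beta$ with integral $1$ and uniformly bounded derivatives, and $|\langle\Delta_\Gamma^j\eta,\beta\rangle|=|\int\eta\Delta_\Gamma^j\beta|\lesssim Z$. Applying \eqref{dual} to $\xi-(\int\xi)\beta$, we see that \eqref{dual} holds for all $\xi\in H^j_0(\Gamma_1)$ supported in $B_4$, with no condition on the mean.

We take $\xi=\chi^{2j}\eta$, where $\chi\in C_c^\infty(B_3;[0,1])$ equals $1$ on $B_2$. If $j=1$, we get $|\chi\nabla_\Gamma\eta|_\Gamma\lesssim Z$ at once. If $j=2$, we have
$$
\Delta_\Gamma\xi=\chi^2\left(\chi^2\Delta_\Gamma\eta+O(\chi|\nabla_\Gamma\eta|+|\eta|)\right),\qquad\|\xi\|_{H^2}\lesssim|\Delta_\Gamma\xi|_\Gamma+|\xi|_\Gamma,
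$$
so that \eqref{dual} gives $|\chi^2\Delta_\Gamma\eta|_\Gamma\lesssim|\chi\nabla_\Gamma\eta|_\Gamma+Z$. An integration by parts gives $|\chi\nabla_\Gamma\eta|_\Gamma^2\lesssim Z|\chi^2\Delta_\Gamma\eta|_\Gamma+Z^2$. These two relations imply \eqref{etaH1}.

\emph{Step 2: the fluid.} Let now $\chi\in C_c^\infty(B_2;[0,1])$ be equal to $1$ on $B_1$. By \eqref{traces} and \eqref{etaH1},
$$
\|\chi\eta\|^2_{H^{1/2}(\partial\Omega)}\lesssim|\chi\eta|_\Gamma\|\chi\eta\|_{H^1(\partial\Omega)}\lesssim X^{1/2}Z^{3/2}.
$$
There is therefore $\widetilde u\in H^1(\Omega)^d$ with trace $\chi\eta n$ and $\|\widetilde u\|_{H^1}\lesssim X^{1/4}Z^{3/4}$. By the Ne\v cas inequality, $\|p-c\|_{L^2(\mathcal G)}\lesssim Z$ for some constant $c$. We multiply $\partial_tu-\Delta u+\nabla(p-c)=0$ by $\chi(\chi u-\widetilde u)\in H^1_0(\mathcal G)^d$. The divergence of this field is $2\chi\nabla\chi\cdot u-\div(\chi\widetilde u)$, so we obtain
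$$
\|\chi\nabla u\|^2\lesssim Z\left(X+\|\widetilde u\|_{H^1}\right)\lesssim X^{1/4}Z^{7/4}.
$$
This proves \eqref{local}.
\end{proof}

\subsection{Combining the estimates}
For $t\in(0,1]$ and $P\in\{I,\Pi\}$, we set
$$
\cM_P(t):=\sup\left\{\|Pu(s)\|_{H^3(\Omega_{r_0})}\ ;\ s\in\mathbb C,\ |s-t|\leq\kappa t\right\}.
$$

\begin{Proposition}\label{Pcomb}
Assume \eqref{G}. There exist a ball $B\Subset\Omega$, $C>0$ and $\theta\in(0,1)$ such that for all $t\in(0,1]$,
\begin{align}
\|z(t)\|_\cH&\leq e^{C/t}\|z^0\|_\cH^{1-\theta}\cM_I(t)^\theta,\label{IA}\\
\|u(t)\|_{L^2(B)}&\leq e^{C/t}\|z^0\|_\cH^{1-\theta}\cM_\Pi(t)^\theta.\label{IB}
\end{align}
\end{Proposition}

\begin{proof}
Let $N\geq L/t$ be an integer, where $L\geq1$ is a large constant.

\emph{Step 1: the vector of the time derivatives.} We define
$$
U:=\left(c_m\partial_t^mu\right)_{0\leq m\leq N},\qquad c_m:=\left(N^{3m}m!\right)^{-1/2},
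$$
and we evaluate $U$ and its derivatives at time $t$. For $X=(X_m)\in(\R^d)^{N+1}$, we set
$$
(QX)_m:=\left(N^3(m+1)\right)^{1/2}X_{m+1}\quad(m<N),\qquad(QX)_N:=0.
$$
Then $|QX|^2=N^3\sum_{m\leq N}m|X_m|^2$ and $|Q^*X|^2=N^3\sum_{m<N}(m+1)|X_m|^2$, so that $Q$ is $N$-admissible. It commutes with $\Pi$, which acts on each $X_m$. By the choice of $c_m$ and by \eqref{bilap},
$$
\partial_tU-QU=\left(0,\dots,0,c_N\partial_t^{N+1}u\right),\qquad(\Delta-Q)\Delta U=\Delta(\partial_tU-QU).
$$
Moreover $\partial_t^2U-Q^2U=(\partial_t+Q)(\partial_tU-QU)$, and $c_mm!\leq N^{-m}$ for $m\leq N$. Using \eqref{cauchy}, \eqref{bilap} and $1/t\leq N$, we find a constant $C_1$ such that
\begin{equation}\label{rem}
\sum_{i=1}^2\|\partial_t^iU-Q^iU\|_{H^1(\Omega)}+\|h(\Delta-Q)\Delta U\|\leq R:=\left(\frac{C_1}{Nt}\right)^N\|z^0\|_\cH.
\end{equation}
Cauchy's formula on the disc $|s-t|\leq\kappa t$ gives $c_m\|P\partial_t^mu\|_{H^3(\Omega_{r_0})}\leq(\kappa Nt)^{-m}\cM_P(t)$, and a similar bound in $L^2(\Omega)$. For $L\geq2/\kappa$, we thus have
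\begin{equation}\label{Uobs}
\|PU\|_{H^3(\Omega_{r_0})}\leq2\cM_P(t),\qquad\|U\|\lesssim\|z^0\|_\cH.
\end{equation}

Let $\psi\in C^\infty(\overline\Omega)$ with $\psi\leq0$, and $\rho=e^{N\psi}$. We apply \eqref{grad} to each solution $\partial_t^mz$, multiply by $c_m^2$ and sum over $m$. By \eqref{adm} and \eqref{rem}, we have $\|\rho\nabla\partial_t^iU\|\leq N^{2i}\|\rho\nabla U\|+R$ for $i=1,2$, and the same bound without the gradient. Choosing $\varepsilon$ small, we obtain
\begin{equation}\label{bern}
\|\rho\nabla U\|\lesssim N\|\rho U\|+R.
\end{equation}

\emph{Step 2: from the interior to the whole state.} We take $\psi=0$ and we apply \eqref{core} with $\tau=K'N$. If $K'$ is a large enough constant, \eqref{bern} allows us to absorb the gradient term, and we get $\|U\|_{H^1(\Omega)}\leq e^{CN}(\cM_I(t)+R)$. By \eqref{state}, $\|z(t)\|_\cH\lesssim N^{3/2}\|U\|_{H^1(\Omega)}$. For $L$ large, the definition of $R$ then gives
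\begin{equation}\label{NA}
\|z(t)\|_\cH\leq e^{CN}\cM_I(t)+e^{-N}\|z^0\|_\cH.
\end{equation}

\emph{Step 3: the missing component.} Let $x_0$ be given by \eqref{G}. We choose a smooth $\psi\leq0$ that vanishes only at $x_0$ and coincides with $-h-|x-x_0|^2$ near $x_0$. Then $\ee\cdot\nabla\psi(x_0)=\ee\cdot n(x_0)\neq0$. There is thus a ball $B_0$ centered at $x_0$ such that $\ee\cdot\nabla\psi$ has a constant sign and is bounded away from zero in $\overline\Omega\cap B_0$. By \eqref{G}, we can also assume that
\begin{equation}\label{obl}
|v|\lesssim|\Pi v|\quad\text{on }\partial\Omega\cap B_0\qquad([v,\xi]\in V),
\end{equation}
because on this set either $v=0$, or $v=\xi n$ with $|\Pi n|\geq c$. Let $\chi\in C_c^\infty(B_0;[0,1])$ be equal to $1$ near $x_0$, and let $\sigma>0$ be such that $\psi\leq-2\sigma$ where $\chi\neq1$.

For $v=\partial_t^mu$, set $v_\ee:=v\cdot\ee$ and $Y:=\frac12v_\ee^2\,\ee+v_\ee\Pi v$. Since $\div v=0$, we have $\div Y=\Pi v\cdot\nabla v_\ee$. The divergence theorem, applied to $\chi\rho^2Y$, gives
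$$
N\int_\Omega\chi\rho^2(\ee\cdot\nabla\psi)v_\ee^2=\int_{\partial\Omega}\chi\rho^2Y\cdot n-\int_\Omega\chi\rho^2\,\Pi v\cdot\left(2Nv_\ee\nabla\psi+\nabla v_\ee\right)-\int_\Omega\rho^2Y\cdot\nabla\chi.
$$
By \eqref{obl} and the trace inequality, the boundary term is bounded by $C\|\rho\Pi v\|(N\|\rho v\|+\|\rho\nabla v\|)$. Multiplying by $c_m^2$ and summing over $m$, we get
$$
\|\rho U\|^2\lesssim\|\rho\Pi U\|\left(\|\rho U\|+N^{-1}\|\rho\nabla U\|\right)+e^{-4\sigma N}\|U\|^2.
$$
Together with \eqref{bern} and \eqref{Uobs}, this implies
$$
\|\rho U\|+N^{-1}\|\rho\nabla U\|\lesssim\|\rho\Pi U\|+R+e^{-2\sigma N}\|z^0\|_\cH.
$$
We now apply \eqref{core} to $\Pi U$ with $\tau=K'N$. For $K'$ large, the above relation allows us to absorb the gradient term, and we find
$$
\|\rho U\|\leq e^{CN}\left(\cM_\Pi(t)+R\right)+Ce^{-2\sigma N}\|z^0\|_\cH.
$$
Let $B\Subset\Omega$ be a ball on which $\psi\geq-\sigma$. For $L$ large, we conclude that
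\begin{equation}\label{NB}
\|u(t)\|_{L^2(B)}\leq e^{CN}\cM_\Pi(t)+Ce^{-\sigma N}\|z^0\|_\cH.
\end{equation}

\emph{Step 4: choice of $N$.} Relations \eqref{NA} and \eqref{NB} have the form $\mathcal X\leq e^{CN}\cM+Ce^{-cN}\|z^0\|_\cH$ for all integers $N\geq L/t$, with $\mathcal X\leq\|z^0\|_\cH$. If $\cM\geq\|z^0\|_\cH$ there is nothing to prove, and if $\cM=0$ we let $N\to\infty$. Otherwise we take
$$
N=\left\lceil\frac Lt+\frac1{C+c}\log\frac{\|z^0\|_\cH}{\cM}\right\rceil,
$$
which gives \eqref{IA} and \eqref{IB} with $\theta=c/(C+c)$.
\end{proof}

\subsection{From the interior to a measurable set}
We recall the propagation of smallness for analytic functions. It is due to Vessella \cite{Vessella}; see also \cite[Theorem 4]{AEWZ}. These references treat a ball, and the following form is obtained with a finite chain of balls.

\begin{Theorem}\label{Tves}
Let $\mathcal O$ be a connected open subset of $\R\times\Omega$, let $\mathcal O_0\subset\mathcal O$ be compact, and let $\mu,C_1>0$. There exist $C>0$ and $\theta\in(0,1)$ with the following property. If $F$ satisfies $|\partial^\alpha F|\leq MC_1^{|\alpha|}|\alpha|!$ in $\mathcal O$ for all $\alpha$, and if $E\subset\mathcal O_0$ is measurable with $|E|\geq\mu$, then
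$$
\sup_{\mathcal O_0}|F|\leq CM^{1-\theta}\|F\|_{L^1(E)}^\theta.
$$
\end{Theorem}

\begin{Lemma}\label{Lmeas}
Let $\mu>0$ and $P\in\{I,\Pi\}$. There exist $C>0$ and $\theta\in(0,1)$ such that for any $T\in(0,1]$ and any measurable $E\subset(0,T)\times\Omega$ with $|E|\geq\mu T$,
$$
\cM_P(t)\leq e^{C/T}\|z^0\|_\cH^{1-\theta}\|Pu\|^\theta_{L^1(E)}\qquad(T/2\leq t\leq T).
$$
\end{Lemma}

\begin{proof}
There is $r\in(0,r_0]$, depending only on $\mu$ and $\Omega$, such that $|E\cap((rT,T)\times\Omega_r)|\geq\mu T/2$. Let $\mathbb S':=\{s\in\mathbb S\ ;\ |s|>r/4\}$. By \eqref{bilap}, $\Delta^iu=\Delta\partial_t^{i-1}u$ for $i\geq1$. Using \eqref{cauchy}, \eqref{bilap} and $T^{-i}\leq i!\,e^{1/T}$, we deduce that
$$
\|h\Delta^iu(Ts)\|\leq C^{i+1}i!\,T^{-i-1}\|z^0\|_\cH\leq C^{i+1}(2i)!\,e^{2/T}\|z^0\|_\cH\qquad(s\in\mathbb S',\ i\geq0).
$$
The series $\sum_i\frac{\varsigma^{2i}}{(2i)!}(-\Delta)^iu(Ts,x)$ therefore converges in $L^2(\Omega_{r/4})$ for $|\varsigma|\leq c$. Its sum is harmonic in $(\varsigma,x)$ and equals $u(Ts,x)$ at $\varsigma=0$. Set $F(s,x):=Pu(Ts,x)$. The interior estimates for harmonic functions give
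\begin{equation}\label{analytic}
|\partial_x^\alpha F(s,x)|\leq MC^{|\alpha|}|\alpha|!\quad(s\in\mathbb S',\ x\in\Omega_{r/2}),\qquad M:=Ce^{2/T}\|z^0\|_\cH.
\end{equation}

As $F$ is holomorphic in $s$, Cauchy's formula shows that its components satisfy the hypothesis of Theorem~\ref{Tves} in $\mathcal O=(r/2,2)\times\Omega_{r/2}$. Taking $\mathcal O_0=[r,1]\times\overline{\Omega_r}$, we obtain
$$
\sup_{\mathcal O_0}|F|\lesssim M^{1-\theta}\left(T^{-1}\|Pu\|_{L^1(E)}\right)^\theta.
$$
Interpolating between $L^2(\Omega_{r_0})$ and $H^6(\Omega_{r_0})$ and using \eqref{analytic}, we get the same bound, with $\theta/2$ in place of $\theta$, for $\|F(s)\|_{H^3(\Omega_{r_0})}$, $s\in[1/2,1]$.

Finally, $\log\|F(s)\|_{H^3(\Omega_{r_0})}$ is subharmonic in $\mathbb S'$ and bounded by $\log(CM)$. The discs $|s-s_0|\leq\kappa s_0$, $s_0\in[1/2,1]$, lie in a fixed compact subset of $\mathbb S'$. The two-constants theorem in $\mathbb S'\setminus[1/2,1]$ extends the bound to these discs, with a smaller exponent.
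\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tint}]
We chain four inequalities. By \eqref{IA}, $\|z(T)\|_\cH$ is controlled by $\cM_I(T)$. By Lemma~\ref{Lmeas} with $P=I$ and the set $(T/2,T)\times B$, this quantity is controlled by $\sup_{T/2\leq t\leq T}\|u(t)\|_{L^2(B)}$. By \eqref{IB}, the latter is controlled by $\sup_{T/2\leq t\leq T}\cM_\Pi(t)$. By Lemma~\ref{Lmeas} with $P=\Pi$, this is in turn controlled by $\|\Pi u\|_{L^1(E)}$. Each step has the form $\mathcal X\leq e^{C/T}\|z^0\|_\cH^{1-\theta}\mathcal Y^\theta$, and so does their composition.
\end{proof}

This completes the proof of Theorem~\ref{Tmain}.

\section{Proof of the optimality}\label{S6}
We now prove Theorem~\ref{Topt}. The first and third points rely on the same observation. Let $T\leq1$, and let $\widetilde z$ be a smooth solution of \eqref{sys} with a force $g$ in place of $1_Ef$, whose velocity vanishes in $(0,T)\times\omega$. By Duhamel's formula, $\|e^{tA}\widetilde z(0)-\widetilde z(t)\|_\cH\leq\int_0^T\|g\|$ for $t\leq T$. Hence, if $K(T)<\infty$,
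\begin{equation}\label{quasi}
\|\widetilde z(T)\|_\cH\leq\left(1+K(T)\right)\int_0^T\|g(t)\|\,dt.
\end{equation}

\subsection{The cost}
We adapt the heat kernel argument of \cite{Miller04}. Let $B(x_*,2r)$ be a small ball contained in $\Omega\setminus\omega$, and let $\chi\in C_c^\infty(B(x_*,2r))$ be equal to $1$ on $B(x_*,r)$. We set
$$
v(t,x):=\left(\partial_{x_2},-\partial_{x_1},0,\dots,0\right)\left(\chi(x)(T+t)^{-d/2}\exp\Big(-\frac{|x-x_*|^2}{4(T+t)}\Big)\right).
$$
Then $\widetilde z=[v,0,0]$ solves \eqref{sys} with $p=0$ and $g=\partial_tv-\Delta v$. This force vanishes in $B(x_*,r)$, so that $\|g(t)\|\lesssim e^{-c/T}$ on $(0,T)$. Since $\|v(T)\|\geq1$ for small $T$, the first point follows from \eqref{quasi}.

\subsection{The directions of the control}
If $F^\perp$ contains no nonzero horizontal vector, then $\dim F^\perp\leq1$ and $F\supset\ee^\perp$ for some $\ee$ that is not horizontal. Theorem~\ref{Tmain} then applies. If $F^\perp$ contains a horizontal vector $\mathbf v\neq0$, then
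$$
u=e^{-\pi^2t}\sin(\pi x_d)\,\mathbf v,\qquad p=0,\qquad\eta=\ell=0
$$
is a nonzero solution with $f=0$ whose velocity is orthogonal to $F$. By duality, the system is not null-controllable.

\subsection{The other structures}
Assume that $\omega\subset\{x_d<1-\sigma\}$ with $\sigma\in(0,1)$. For a large integer $k$ and $\lambda\in\mathbb C\setminus\{0\}$, we set $\varkappa:=\sqrt{k^2+\lambda}$ (principal root) and
$$
\phi(x_d):=\chi(x_d)\,\frac{\varkappa e^{k(x_d-1)}-ke^{\varkappa(x_d-1)}}{\varkappa-k},
$$
where $\chi$ is smooth, $\chi=0$ for $x_d\leq1-\sigma$ and $\chi=1$ for $x_d\geq1-\sigma/2$. Then $\phi(1)=1$, $\phi'(1)=0$ and $\phi'''(1)=-k\varkappa(\varkappa+k)$. We define
$$
\eta:=e^{\lambda t+ikx_1},\qquad\ell:=\frac\eta\lambda,\qquad u:=\eta\left(\frac ik\phi',0,\dots,0,\phi\right),\qquad p:=\frac\eta{k^2}\left(\phi'''-\varkappa^2\phi'\right).
$$
These functions satisfy the boundary conditions and the Stokes system with the force
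$$
g=\frac\eta{k^2}\left(0,\dots,0,(\partial_{x_d}^2-k^2)(\partial_{x_d}^2-\varkappa^2)\phi\right),
$$
which vanishes for $x_d\geq1-\sigma/2$. On $\Gamma_1$ we have $-\mathbb T(u,p)n\cdot n=p=-\eta\varkappa(\varkappa+k)/k$. The structure equation thus holds if and only if
$$
\mathcal D_k(\lambda):=\lambda+\delta k^2+\frac{\alpha_1k^4+\alpha_2k^2}\lambda+\frac{\varkappa(\varkappa+k)}k=0.
$$
If neither (H) nor (P) holds, we are in one of the following cases. The limits are taken as $k\to\infty$ and are locally uniform in $\nu\neq0$.
\begin{itemize}
\item If $\delta=0$ and $\alpha_1>0$, then $k^{-1}\mathcal D_k(i\sqrt{\alpha_1}k^2+k\nu)\to2\nu+\varkappa_0(\varkappa_0+1)$, where $\varkappa_0=\sqrt{1+i\sqrt{\alpha_1}}$.
\item If $\delta=\alpha_1=0$, then $k^{-1}\mathcal D_k(k\nu)\to\nu+2+\alpha_2/\nu$.
\item If $\delta>0$, $\alpha_1=0$ and $\alpha_2>0$, then $k^{-2}\mathcal D_k(\nu)\to\delta+\alpha_2/\nu$.
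\end{itemize}
Each limit has a zero with negative real part. By Hurwitz's theorem, for $k$ large, $\mathcal D_k$ has a zero $\lambda$ such that
$$
-C_2k\leq\Re\lambda\leq0,\qquad1\lesssim|\lambda|\lesssim k^2,\qquad\Re\varkappa\geq k/2.
$$
In particular $|\varkappa-k|=|\lambda|/|\varkappa+k|\gtrsim1/k$, and therefore $\|g(t)\|\lesssim k^Ce^{-\sigma k/4}$. On the other hand, $u=0$ in $\omega$ and $\|\widetilde z(T)\|_\cH\geq|\eta(T)|_\Gamma\geq e^{-C_2kT}$. Relation \eqref{quasi} extends to complex solutions. Letting $k\to\infty$, we see that $K(T)=\infty$ for $T<\min(1,\sigma/(4C_2))$.\qed

\appendix
\section{Proof of Proposition~\ref{Psg}}\label{App}
We work in the complexified spaces. Since $\Re(Az,z)_\cH=-\fb(y,y)$, the operator $A$ is dissipative. The equation $z-Az=[F_1,F_2]$ is equivalent to $\ell=\eta+F_2$ and
$$
(y,\phi)_H+\fb(y,\phi)+\fa(\eta,\xi)=(F_1,\phi)_H-\fa(F_2,\xi)\qquad(\phi=[v,\xi]\in V),
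$$
which is solved by the Lax--Milgram theorem. Hence $A$ is maximal dissipative and generates a contraction semigroup. The definition of $A$ shows that $JAJ\subset A^*$, and equality holds since both operators are maximal dissipative. In case (H), $A$ is self-adjoint, so the semigroup is analytic.

In case (P), the analyticity is known for a flat beam \cite{Raymond}. For a general geometry, we use a frequency splitting in the spirit of \cite{CT}. It suffices to show that
\begin{equation}\label{res}
|\beta|\,\|z\|_\cH\lesssim\|(i\beta-A)z\|_\cH\qquad(z\in\mathcal D(A),\ \beta\in\R\setminus\{0\}).
\end{equation}
Indeed, the boundary of the spectrum consists of approximate eigenvalues, so \eqref{res} implies that $i\beta$ is in the resolvent set. One can then apply \cite[Chapter 2, Theorem 5.2]{Pazy} to $A-I$.

Let $F=[F_1,F_2]:=(i\beta-A)z$, that is,
\begin{equation}\label{reseq}
i\beta\ell=\eta+F_2,\qquad i\beta(y,\phi)_H+\fb(y,\phi)+\fa(\ell,\xi)=(F_1,\phi)_H\quad(\phi=[v,\xi]\in V).
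\end{equation}
Set $\varepsilon^2:=\|F\|_\cH\|z\|_\cH/|\beta|$. We take $\phi=y$ and replace $\eta$ by $i\beta\ell-F_2$ in $\fa(\ell,\eta)$. The real and imaginary parts give
\begin{equation}\label{resen}
\fb(y,y)\leq|\beta|\varepsilon^2,\qquad\|z\|_\cH^2\leq2\fa(\ell,\ell)+\varepsilon^2.
\end{equation}

Let $\cK$ be the positive self-adjoint operator in $L^2_0(\Gamma_1)$ associated with $\fa$. By \cite[Chapter 1, Theorem 11.6]{LM}, the interpolation space of order $1/2$ between $H^2_0(\Gamma_1)$ and $L^2(\Gamma_1)$ is $H^1_0(\Gamma_1)$. The functions with zero mean are complemented in these spaces by one and the same projection. Therefore $|\cK^{1/4}\xi|_\Gamma$, $\|\xi\|_{H^1}$ and $|\nabla_\Gamma\xi|_\Gamma$ are equivalent norms on $S$.

Let $M\geq1$ and let $P_M$ be the spectral projection of $\cK$ on $[0,M^2\beta^2]$. By the first equation of \eqref{reseq} and by \eqref{resen},
$$
|\beta|\,|\cK^{1/2}P_M\ell|_\Gamma\leq(M|\beta|)^{1/2}|\cK^{1/4}\eta|_\Gamma+\|F\|_\cH\lesssim M^{1/2}|\beta|\varepsilon+\|F\|_\cH.
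$$
Next, let $\xi:=\ell-P_M\ell$ and $\phi:=[\mathcal L\xi,\xi]$. By \eqref{lift},
$$
\|\phi\|_H\lesssim(M|\beta|)^{-1}|\cK^{1/2}\xi|_\Gamma,\qquad\fb(\phi,\phi)^{1/2}\lesssim(M|\beta|)^{-1/2}|\cK^{1/2}\xi|_\Gamma.
$$
Since $\fa(\ell,\xi)=|\cK^{1/2}\xi|_\Gamma^2$, the second equation of \eqref{reseq} yields
$$
|\cK^{1/2}\xi|_\Gamma\lesssim M^{-1}\|z\|_\cH+\varepsilon+\|F\|_\cH/|\beta|.
$$
Inserting the two bounds in \eqref{resen}, we get
$$
\|z\|_\cH\lesssim M^{-1}\|z\|_\cH+M^{1/2}\varepsilon+\|F\|_\cH/|\beta|,
$$
with a constant independent of $M$. We fix $M$ large and we obtain \eqref{res} by Young's inequality.\qed

\end{document}
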